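\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{{\bf Exact Free Energy of Large Soft--Committee Machines at Finite Training Temperature}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quenched free energy of a fully connected soft--committee machine with many
orthonormal hidden units, trained on a matching noise--free rule, is determined
rigorously. Site symmetry and replica symmetry are derived, not assumed. The
result covers the whole phase diagram except for a bounded region. It establishes
the first order specialization transition at finite temperature, and the
threshold of one example per weight at low temperature. For students confined to
unspecialized configurations, the replica symmetric solution is proved to fail
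well before the transition predicted for it.
\end{abstract}
\medskip

A committee machine has to break the permutation symmetry of its hidden units
before it can represent a rule of matching complexity. For differentiable units
the resulting phase transition was found at high training temperature
\cite{bsa}. Ahr, Biehl and Urbanczik \cite{abu} calculated the free energy of
large networks at arbitrary temperature with a site symmetric and replica
symmetric ansatz. They left open whether replica symmetry breaks in the
unspecialized phase. Later studies include noisy examples at zero temperature,
with one step of symmetry breaking \cite{abu2}, and other activation functions
\cite{osb,ar}. All of these rest on an ansatz for the order parameters.

Rigorous work has concentrated on two other situations. One is Bayes--optimal
learning, where the temperature matches the label noise. There, committees of
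fixed size have been treated by interpolation \cite{aubin}, and heuristic
formulas exist for extensive width \cite{barbier}. The other is a single weight
vector with a non--convex cost. Ground states are known under a stability
condition \cite{vil}, a variational formula has been proved for the spherical
perceptron \cite{oai}, and upper bounds hold for general priors \cite{ccgm}.
Conjectures for multi--index rules are given in \cite{mz}. Gibbs learning of a
noise--free rule by a committee belongs to neither class, and we know of no
rigorous evaluation of its free energy.

In this paper we prove that the free energy of \cite{abu} is exact outside a
bounded set of parameters, and we show that its unspecialized branch is not. No
form is imposed on the student--teacher overlaps or on the overlaps between
different students. We do take the hidden units of each student to be
orthonormal, as they are at the saddle points of \cite{abu}.

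Teacher and student have the outputs
\[
\tau(\xi)=\frac1{\sqrt K}\sum_{j=1}^K g(B_j\cdot\xi),\qquad
\sigma(\xi)=\frac1{\sqrt K}\sum_{i=1}^K g(J_i\cdot\xi),\qquad
g(u)=\mbox{erf}(u/\sqrt2).
\]
The weights are the columns of $N\times K$ matrices with $B^\top B=J^\top J=I$,
and $dJ$ is the uniform probability measure on such frames. The training set has
$P=\lfloor\alpha NK\rfloor$ independent standard Gaussian inputs. We study
\[
\varphi=\frac{2}{NK}\,\E\ln\int dJ\,\exp(-\beta H),\qquad
H=\frac12\sum_{\mu=1}^P\big(\sigma(\xi^\mu)-\tau(\xi^\mu)\big)^2 ,
\]
the generalization error $\epsilon_g=\frac12\E_\xi(\sigma-\tau)^2$, and the
overlap matrix $R=J^\top B$ with rows $R_i$. The limit $N\to\infty$ is taken
first and $K\to\infty$ second. Errors which vanish in the second limit are
written $o_K(1)$, and $\av$ denotes the mean over hidden units.

For unit vectors with overlap $q$, the covariance of the activations is
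$q/\pi+\epsilon_0k(q)$, where
\[
\epsilon_0=\frac13-\frac1\pi,\qquad
k(q)=\frac{2\arcsin(q/2)-q}{\pi/3-1}=\sum_{l=3,5,\ldots}k_lq^l,\qquad
k_l\ge0,\quad k(1)=1 .
\]
We use the reduced temperature $T=1/(\beta\epsilon_0)$ and put $w_0=1+T$. For
$0\le\Delta<1$ and $\Delta^2\le\delta<1$ we abbreviate
\begin{gather*}
X=\Delta^2,\quad y=1-X,\quad z=1-\delta,\quad t=k(\Delta),\\
U=1-k(\delta),\quad V=1-2t+k(\delta),\quad w=T+U,\quad e=w+V=T+2-2t .
\end{gather*}
Note that $V\ge\sum_lk_l(1-\Delta^l)^2>0$. Define
\begin{equation}\label{Phi}
\Phi(\Delta,\delta)=\alpha\ln T+h(y,z)-\alpha h(e,w),\qquad
h(A,z)=\frac Az-1+\ln z ,
\end{equation}
and $\Phi_0=\Phi(0,0)$. The function $-\Phi$ is the expression $2\beta F/(NK)$
of \cite{abu} after elimination of the cross overlaps.

\stm{Theorem 1} {\sl Assume {\rm(i)} $\alpha\le1+T$, or {\rm(ii)} $\alpha\ge4$,
or {\rm(iii)} $\alpha>1$ and $T\le T_0(\alpha)$, for a suitable $T_0(\alpha)>0$.
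Then
\begin{equation}\label{main}
\varphi\;\longrightarrow\;\max_{0\le\Delta<1}\ \inf_{\Delta^2\le\delta<1}\Phi(\Delta,\delta).
\end{equation}
For every $\eta>0$ and all large $K$, the Gibbs weight of the following event
tends to one in probability as $N\to\infty$: for some maximizer $\Delta_*$ of
{\rm(\ref{main})},
\begin{equation}\label{state}
\big|\epsilon_g-\epsilon_0(1-k(\Delta_*))\big|\le\eta,\qquad
\av\min_j|R_i-\Delta_*{\bf e}_j|^2\le\eta ,
\end{equation}
where ${\bf e}_j$ are the coordinate vectors. In case {\rm(i)}, $\Delta_*=0$. In
case {\rm(iii)}, $\epsilon_0(1-k(\Delta_*))\sim1/[2\beta(\alpha-1)]$ as
$\beta\to\infty$. If $T\ge3$, all $\alpha$ are covered, and there is an
$\alpha_c\in(w_0,1.22\,w_0)$ such that $\Delta_*=0$ for $\alpha<\alpha_c$ and
$\Delta_*>1/2$ for $\alpha>\alpha_c$.}

\stm{Theorem 2} {\sl Restrict the students to $\av|R_i|^2\le\eta$ and let
$\eta\to0$ last. For every $T>0$, the restricted $\varphi$ tends to $\Phi_0$ if
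$\alpha\le w_0(w_0+1)/2$. Its upper limit is strictly smaller than $\Phi_0$ if
$\alpha>1.58\,w_0^2$.}

\medskip
We begin by fixing $R$. Write $J=BR^\top+xW$ with $W=(I-RR^\top)^{1/2}$. Then $x$
is a uniform frame in the complement of the teacher, which has dimension
$n=N-K$. It is independent of $R$, whose density is
$\det(I-RR^\top)^{(N-2K-1)/2}$ times a normalization polynomial in $N$. Put
\[
\varphi(R)=\frac1K\ln\det(I-RR^\top)+\frac2{NK}\,\E\ln\int dx\,\exp(-\beta H).
\]
Every Hamiltonian below is a sum of $O(N)$ independent terms. Removing one term
changes the logarithm of the partition function by an amount with a bounded
exponential moment. By the martingale Bernstein inequality, this logarithm has
variance $O(N)$, and deviations of order $N$ are exponentially unlikely.
Moreover, at fixed $K$ the Lipschitz constant of $H$ in $J$ is $O(N)$, since the
matrix of inputs has norm $O(\sqrt N)$. A finite covering of the matrices $R$
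therefore gives
\[
\sup_R\liminf_N\varphi(R)\le\liminf_N\varphi\le\limsup_N\varphi\le\sup_R\limsup_N\varphi(R).
\]
The same argument bounds the contribution of any closed set of matrices $R$, up
to an arbitrarily small enlargement of the set. So it suffices to estimate
$\varphi(R)$.

The residual $F(x)=(\sigma-\tau)/\sqrt{\epsilon_0}$ is centered. For two frames
with $Y=x^\top x'$ its covariance is
\begin{gather*}
C_R(Y)={\cal C}(RR^\top+WYW)-2\,{\cal C}(R)+{\cal C}(I),\\
{\cal C}(M)=c(M)+\frac1{\pi\epsilon_0K}\sum_{ij}M_{ij},\qquad
c(M)=\frac1K\sum_{ij}k(M_{ij}).
\end{gather*}
By the Schur product theorem, $C_R$ is nondecreasing on positive semidefinite
matrices. Also $C_R(0)\ge0$, since it is the variance of $\E[F\,|\,B^\top\xi]$.
Let $\Delta_i=|R_i|$, and let a subscript $i$ mark quantities evaluated at
$\Delta_i$. Since $\|R\|\le1$ and $\sum_jk(R_{ij})\le k(\Delta_i)$,
\begin{equation}\label{eR}
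e_R:=T+C_R(I)=T+2\epsilon_g/\epsilon_0\;\ge\;T+2-2c(R)\;\ge\;\av e_i=:\bar e .
\end{equation}

The outputs become Gaussian for large $K$, as was used in \cite{abu}. This turns
the energy into a sum of squared Gaussian fields, a type of model studied in
\cite{fyo}.

\stm{Lemma 1} {\sl Replace the $P$ residuals by independent centered Gaussian
fields $G(x)$ whose covariance is uniformly within $o_K(1)$ of $C_R$. Then
$\varphi(R)$ changes by $o_K(1)$, uniformly in $N$ and $R$.}

\medskip
To see this, exchange the examples one at a time. Each step compares $\E\ln M$,
where $M=\langle\exp(-F^2/2T)\rangle$, with the same quantity for $G$. The Gibbs
average $\langle\cdot\rangle$ is independent of both fields. Since
$0\le-\ln M\le\langle F^2\rangle/2T$ has a bounded second moment, polynomial
approximation reduces the comparison to the integer moments of $M$. These are
averages of $\E\exp(if)$, with $f=T^{-1/2}\sum_a\vartheta_aF(x^a)$ and standard
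Gaussian $\vartheta_a$. As a function of $\xi$, the gradient of $f$ is
$O(\sum|\vartheta_a|)$ and its Hessian has operator norm
$O(\sum|\vartheta_a|/\sqrt K)$. The second order Poincar\'e inequality
\cite{chat} bounds the total variation distance of $f$ from the Gaussian of
equal variance by a constant times the product of these two bounds, divided by
$\E f^2$. Hence $\E\exp(if)-\exp(-\E f^2/2)\to0$ uniformly in the frames; for
small variance both terms are close to one. This proves the lemma.

Next we need the cost of adding a term to the Hamiltonian. A {\sl path\/} is a
nondecreasing step function with positive semidefinite values $Y(u)=Y_j$ on
$[u_j,u_{j+1})$, where $0=u_0<\dots<u_{r+1}=1$. For $A\succ Y_r$, the matrix
$\Lambda(u)=A-uY(u)-\int_u^1Y$ takes a constant value $\Lambda_j$ on each step.
The Crisanti--Sommers functional \cite{cs} is
\[
S_A(Y)=\tr\Lambda_0^{-1}Y_0+\sum_{j=1}^r\frac1{u_j}\ln\frac{\det\Lambda_{j-1}}{\det\Lambda_j}+\ln\det\Lambda_r .
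\]
We regard a scalar path $v$ as a random variable, with $u$ uniform. For any
$q_1\in[\max v,A)$,
\begin{equation}\label{scal}
S_A(v)=\int_0^{q_1}\frac{dq}{A-\E\max(v,q)}+\ln(A-q_1)\;\ge\;h(A,A-\E v).
\end{equation}
The inequality is Jensen's, with equality for constant $v$. The integral also
shows that $S_A$ is convex in $v$.

We use Panchenko's perturbation and synchronization theorems at fixed $K$; see
\cite[Section 5]{pan}, \cite[Chapters 2, 3]{book}, and \cite{ko} for spherical
spins. They state the following. Given the variance bound $O(N)$, one can add a
Gaussian perturbation with auxiliary parameters which changes $\E\ln Z$ by
$o(N)$ and, on average over the parameters, enforces the matrix
Ghirlanda--Guerra identities as $N\to\infty$. Every limit of the array
$(x^a)^\top x^b$ which obeys these identities is a limit in law of the arrays
generated by finite Ruelle cascades with paths $0\preceq Y(u)\preceq I$.

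Let $G$ have covariance $C(Y)$, put $e=T+C(I)$, and let $\zeta$ be a standard
Gaussian vector in $\mathbb R^n$. In a cascade, the usual recursion consists of
Gaussian integrals. It shows that adding $m$ independent terms of one of the
following types to the exponent changes $\E\ln Z$ by $m/2$ times
\begin{equation}\label{inc}
\begin{array}{lll}
\mbox{(a)}&-G^2/2T:&\ln T-S_e(C(Y)),\\[2pt]
\mbox{(b)}&\sqrt{s'}\,G:&s'\big(e-T-\int_0^1C(Y)\,du\big),\\[2pt]
\mbox{(c)}&-|x^\top\zeta|^2/2\gamma:&K\ln\gamma-S_{(1+\gamma)I}(Y).
\end{array}
\end{equation}
The increments are continuous in the law of the overlap array, by the polynomial
approximation used above. Hence a linear inequality between them which holds for
all paths also holds, up to $o(1)$, for the parameter averaged increments of our
Gibbs measures. This is uniform in the numbers of terms present. Otherwise one
could choose a sequence of systems and parameters which violates the inequality
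and satisfies the identities in the limit.

The upper bound follows by interpolation in the manner of Guerra \cite{guerra}.
A related comparison for bounded perceptron potentials is in \cite{ccgm}.

\stm{Lemma 2} {\sl For any scalar paths $\delta_i$ with values in $[X_i,1)$, and
with $\bar w=w_0-\av\E k(\delta_i)$,
\begin{equation}\label{up}
\limsup_N\varphi(R)\le\alpha\ln T+\av S_{y_i}(\delta_i-X_i)-\alpha h(e_R,\bar w)+o_K(1),
\end{equation}
uniformly in $R$ and the $\delta_i$.}

\medskip
Indeed, $T\le\bar w\le e_R$, and $h(e_R,\cdot)$ is convex on $(0,e_R]$. Put
$s'=(e_R-\bar w)/\bar w^2$. By (\ref{scal}) and the tangent inequality at
$\bar w$, the entries of (\ref{inc}) satisfy
\[
\mbox{(a)}\;\le\;\mbox{(b)}+\ln T-h(e_R,\bar w)+s'(T-\bar w).
\]
Replace the $P$ terms of type (a) by terms of type (b), one by one. Their sum has
the law of $\sqrt{s'P}\,G$. Let $s=\alpha s'$, which is bounded uniformly in $K$
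and $R$. The part of this sum which is linear in $J$ has expected maximum
$O(N\sqrt K)$, and is negligible. Apart from a centered constant, the rest is
$\sqrt{sN}\sum_i{\sf g}(J_i)$, where ${\sf g}$ is a single Gaussian field on the
sphere with covariance function $k$.

Now let the components of the $J_i$ orthogonal to the teacher be independent and
uniform, with squared lengths $y_i$. The partition function then factorizes.
Their Gram matrix lies in a small neighbourhood of $I-RR^\top$ with a
probability of exponential rate $\frac N2[\ln\det(I-RR^\top)-\sum_i\ln y_i]$.
Given the Gram matrix, they are again described by a uniform frame $x$, and by
Gaussian interpolation the free energy is continuous in that matrix, uniformly
in $N$. Restricting the product measure to the neighbourhood and using Jensen's
inequality gives
\[
\frac1K\ln\det(I-RR^\top)+\frac2{NK}\E\ln\!\int\! dx\,
\exp\Big(\sqrt{sN}\sum_i{\sf g}(J_i)\Big)\le\av(\ln y_i+f_i)+o(1).
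\]
Here $f_i$ is $2/N$ times the mean logarithm of the $i$th factor. That factor is
a spherical mixed $p$--spin model with covariance function
$\chi(q)=s\,k(X_i+y_iq)$. For a series $\chi$ with nonnegative coefficients and
$\chi(2)<\infty$, the limit of $f_i$ is $\inf_v[\chi(1)-\E\chi(v)+S_1(v)]$; see
\cite[Theorem 1]{chen} and \cite[Theorem 4.1]{tal}. With $\delta_i=X_i+y_iv$ we
obtain $\ln y_i+f_i\le s(1-\E k(\delta_i))+S_{y_i}(\delta_i-X_i)+o(1)$. The terms
proportional to $s$ cancel against $s(T-\bar w)$, which proves (\ref{up}).

The bound still allows the hidden units to specialize to different degrees. In
case (i) we exclude this with the convex increasing function
\[
\Gamma(t)=2t\quad(t\le1/2),\qquad\Gamma(t)=1-\ln(2-2t)\quad(t\ge1/2).
\]
The Appendix shows that
\begin{equation}\label{Gam}
\Gamma(k(q))<-\ln(1-q^2)\qquad(0<q<1),
\end{equation}
with a gap which stays positive as $q\to1$. Choose $\delta_i=X_i$ and put
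$\bar t=\av t_i$, so that $\bar e=w_0+1-2\bar t$. Since
$\bar w\le\min(w_0,\bar e)$, the value $h(\bar e,\bar w)$ is at least
$h(\bar e,w_0)$ if $\bar t\le1/2$, and at least $\ln\bar e$ otherwise. In both
cases $w_0[h(w_0+1,w_0)-h(\bar e,\bar w)]\le\Gamma(\bar t)\le\av\Gamma(t_i)$. For
$\alpha\le w_0$ this yields
\begin{equation}\label{up1}
\limsup_N\varphi(R)\le\Phi_0+\av\big[\ln y_i+\Gamma(t_i)\big]
-\alpha\frac{e_R-\bar e}{\bar w}+o_K(1).
\end{equation}
The same estimate with equal $\Delta_i$ shows that $\Phi(\Delta,\Delta^2)<\Phi_0$
for $\Delta>0$.

In the other two cases we choose $\delta_i$ on a curve, constructed in the
Appendix.

\stm{Lemma 3} {\sl In cases {\rm(ii)} and {\rm(iii)} there is a continuous
function $\delta(\Delta)\in[\Delta^2,1)$ along which $U$ is strictly decreasing
and $V/U$ is nonincreasing. The function
$\Psi(\Delta)=\Phi(\Delta,\delta(\Delta))$ tends to $-\infty$ as $\Delta\to1$. If
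$\Delta=0$ maximizes $\Psi$, then $\delta(0)=0$ and $\alpha\le w_0(w_0+1)/2$.
Every other maximizer exceeds $1/2$ and satisfies $\partial_\delta\Phi=0$ and
\begin{equation}\label{stab}
\alpha\theta^2(1+2V/w)+s\kappa\le1,\qquad2\alpha y^3\le T^2,
\end{equation}
where $\theta=U/w$, $s=\alpha V/w^2$ and
$\kappa=\sup_{\delta\le q\le1}(1-q)^2k''(q)$.}

\medskip
Along this curve both $w$ and $e/w=1+(V/U)\,U/(T+U)$ are nonincreasing.
Chebyshev's sum inequality thus gives $\bar e/\bar w\ge\av(e_i/w_i)$, and
(\ref{up}) becomes
\begin{equation}\label{up2}
\limsup_N\varphi(R)\le\av\Psi(\Delta_i)-\alpha(\ln\bar w-\av\ln w_i)
-\alpha\frac{e_R-\bar e}{\bar w}+o_K(1).
\end{equation}
The right hand side is at most $\max\Psi+o_K(1)$.

We turn to the matching lower bounds. Let $\Pi$ be the projector on
$(1,\ldots,1)$ and take $R_\Delta=\Delta(I-\Pi)+(1-1/K)\Pi$. Then
$K^{-1}\ln\det(I-R_\Delta^2)\to\ln y$, and the linear part of the residual has
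variance $O(1/K)$. The operator norm is submultiplicative under Schur products,
so $|c(M)-c(M')|\le k'(1)\|M-M'\|_1/K$ for contractions $M,M'$, where
$\|\cdot\|_1$ is the trace norm. As $R_\Delta-\Delta I$ has rank one, Lemma 1
allows us to use Gaussian fields with covariance
\[
C(Y)=1-2t+c(XI+yY).
\]

Consider first $\Delta=0$ and $\alpha\le w_0(w_0+1)/2$. Each field is a standard
Gaussian constant plus an independent field with covariance $c(Y)$. Condition on
the constants, whose mean square tends to one. The first moment of $Z$ then gives
$\Phi_0$. The ratio of the second moment to the squared first moment is, up to
$\exp o(N)$, the average over $Y=x^\top x'$ of
\[
\exp\frac P2\Big[\frac{2c}{w_0(w_0+c)}-\ln\Big(1-\frac{c^2}{w_0^2}\Big)\Big],\qquad c=c(Y).
\]
The bracket does not decrease when $c$ is replaced by $|c|$. For $c\ge0$,
$\alpha$ times the bracket is at most $2c/(1+c)-\ln(1-c^2)\le\Gamma(c)$. The last
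step uses $-\ln(1-c^2)\le c^2/(1-c^2)$ for $c\le1/2$, and the monotonicity of
$2c/(1+c)-\ln(1+c)$ for $c\ge1/2$.

Let $q_j$ be the singular values of $Y$. For $l\ge2$ one has
$\sum_{ij}|Y_{ij}|^l\le\sum_jq_j^l$, so $|c|\le\av k(q_j)$. By convexity and
(\ref{Gam}), $\Gamma(|c|)\le-K^{-1}\ln\det(I-Y^\top Y)$. The density of $Y$ is
$\det(I-Y^\top Y)^{(n-2K-1)/2}$ times a polynomial normalization. The moment
ratio is therefore $\exp o(N)$. The Paley--Zygmund inequality and exponential
concentration give
\begin{equation}\label{low0}
\liminf_N\varphi(R_0)\ge\Phi_0-o_K(1)\qquad\mbox{for }\alpha\le w_0(w_0+1)/2 .
\end{equation}
Comparison with (\ref{up}) at $R_0$ and $\delta_i=\delta$ shows also that
$\inf_\delta\Phi(0,\delta)=\Phi_0$ in this range.

For a specialized state we use a variant of the Aizenman--Sims--Starr scheme
\cite{ass}, in which input dimensions are removed by soft linear constraints.
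Take a system with $L=n-2K-1$ terms of type (c) and no others. It has
$\E Z=[\gamma/(1+\gamma)]^{LK/2}$ and
\[
\E Z^2/(\E Z)^2=\E\det\big(I-Y^\top Y/(1+\gamma)^2\big)^{-L/2}.
\]
By the density of $Y$ just quoted, this ratio is bounded by a polynomial in $N$.
Hence $\E\ln Z=\ln\E Z-o(N)$.

By continuity in $\alpha$ we may suppose $\alpha K=m_1/m_2$ with integers
$m_1,m_2$. Pass from this system to ours in steps, each of which exchanges $m_2$
terms (c) for $m_1$ terms (a). Both increments of a step refer to the same Gibbs
measure, and so to the same path in (\ref{inc}). We have
$S_{(1+\gamma)I}(Y)=S_I(Y/(1+\gamma))+K\ln(1+\gamma)$. By (\ref{scal}), $S_e$ is
Lipschitz in $L^1$ with constant $2/T^2$ on paths bounded by $e-T\le2$. Summing
the steps and letting $\gamma\to0$ gives
\begin{equation}\label{low}
\liminf_N\varphi(R_\Delta)\ge\alpha\ln T+\ln y+\inf_{Y\prec I}
\Big[\frac1KS_I(Y)-\alpha S_e(C(Y))\Big]-o_K(1).
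\end{equation}
Let $\Delta>0$ maximize $\Psi$. We show that the infimum is attained at the
constant path with $XI+yY=\delta I$.

The off--diagonal entries are removed by strong convexity; related convexity
properties are used in \cite{cm}. The functional $S_I$ is the limit as $m\to0$ of
\[
\frac1m\ln\det\Lambda^m-\int_m^1\frac{du}{u^2}\ln\det\Lambda(u),\qquad
\Lambda^m=I-\int_m^1Y .
\]
Let dots denote variations and $|M|_\Lambda^2=\tr(\Lambda^{-1}M)^2$, which
decreases with $\Lambda$ for symmetric $M$. Since
$\Lambda(u)\preceq\Lambda^m\preceq I$, the second variation is
\[
\int_m^1\frac{du}{u^2}|\dot\Lambda(u)|^2_{\Lambda(u)}-\frac1m|\dot\Lambda^m|^2_{\Lambda^m}
\;\ge\;\int_m^1|\dot Y|^2_{\Lambda^m}\,du\;\ge\;\int_m^1\tr\dot Y^2\,du .
\]
The first inequality follows on replacing $\Lambda(u)$ by $\Lambda^m$ in the norm
and integrating by parts. Thus $S_I(Y)-\frac12\int\tr Y^2$ is convex. Averaging
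over conjugations by diagonal sign matrices gives
\[
S_I(Y)\ge\sum_iS_1(Y_{ii})+\frac12\int_0^1\sum_{i\ne j}Y_{ij}^2\,du .
\]
For $i\neq j$ one has $|Y_{ij}|\le1/2$, so $|k(yY_{ij})|\le y^3Y_{ij}^2/2$. By
the second condition in (\ref{stab}) and the Lipschitz bound, the off--diagonal
entries therefore cannot lower the bracket in (\ref{low}). Convexity of $S_e$
then reduces the problem to a single unit. It remains to prove, for every scalar
path $v\in[X,1)$, that
\begin{equation}\label{one}
S_y(v-X)-\alpha S_e(1-2t+k(v))\ge h(y,z)-\alpha h(e,w).
\end{equation}

Put $p=(v-\delta)/z$ and $D=\delta-X$, and let $p_\pm$ be the positive and
negative parts of $p$. Splitting the integral (\ref{scal}) at $D$ gives
\begin{equation}\label{split}
S_y(v-X)=h(y,z)+\frac Dz\,\E p+{\cal N}(p)+\int_0^{D/z}\frac{\ell(q)^2}{1-\ell(q)}\,dq ,
\end{equation}
where $\ell(q)=\E p_+-\E\min(p_-,q)$ and
\[
{\cal N}(p)=Q(p_+)+\frac12\E p_-^2,\qquad
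Q(p)=\int_0^1\frac{\E(p-q)_+\;dq}{(1-q)\,[1-q-\E(p-q)_+]}.
\]
The same identity holds for $S_e$, with $(y,z,D,p)$ replaced by $(e,w,V,p')$ and
$p'=(k(v)-k(\delta))/w$.

Convexity of $k$ on $[0,1]$ implies $p'_\pm\le\theta p_\pm$. The functional $Q$
is increasing, and the substitution $q\to\theta q$ shows that
$Q(\theta p_+)\le\theta^2Q(p_+)$. With $m=\E p_+$, Jensen's inequality gives
$Q(p_+)\ge m/(1-m)+\ln(1-m)\ge m^2/[2(1-m)]$. So for $S_e$ the last two terms of
(\ref{split}) total at most $\theta^2(1+2V/w)\,{\cal N}(p)$. For $S_y$ they total
at least ${\cal N}(p)$.

The condition $\partial_\delta\Phi=0$ reads $D/z^2=sk'(\delta)$. The two linear
terms therefore combine to
\[
-s\,\E\big[k(v)-k(\delta)-k'(\delta)(v-\delta)\big]\;\ge\;-s\kappa\,{\cal N}(p).
\]
Here we used Taylor's formula, with $z^2k''(\delta+zq)\le\kappa/(1-q)^2$ for
$q\ge0$ and $z^2k''(\delta+zq)\le\kappa$ for $q\le0$. The first condition in
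(\ref{stab}) now yields (\ref{one}). Hence
$\liminf_N\varphi(R_\Delta)\ge\Psi(\Delta)-o_K(1)$. Constant paths in (\ref{one})
show in addition that $\Psi(\Delta)=\inf_\delta\Phi(\Delta,\delta)$ at the
maximizer.

The upper and lower bounds agree in all three cases, and the maximizers of $\Psi$
are those of (\ref{main}). This proves (\ref{main}). If $\varphi(R)$ is nearly
maximal, every defect in (\ref{up1}) or (\ref{up2}) is small. Most $\Delta_i$
then lie near maximizers, and near a single one because $w$ is strictly monotone.
Also $e_R-\bar e$ is small, which fixes $\epsilon_g$ by (\ref{eR}). Finally,
$k(\Delta_i)-\sum_jk(R_{ij})\ge k_3\Delta_i^2(\Delta_i-\max_jR_{ij})$ shows that
most rows are dominated by one entry. This proves (\ref{state}).

For $T\ge3$ and $\alpha\ge4$, consider the continuous function
$\max_{\Delta\ge1/2}\Psi(\Delta)-\Phi_0$ of $\alpha$. It is negative at
$\alpha=w_0$ by case (i), and positive at $\alpha=1.22\,w_0$ by the Appendix.
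Wherever it is nonnegative, $\partial_\delta\Phi=0$ at the maximizer. Its lower
right derivative is then at least $h(w_0+1,w_0)-h(e,w)\ge-h(y,z)/\alpha$. This is
positive, since the Appendix gives $h(y,z)=D/z+\ln z\le1/7+\ln(3/4)<0$. So there
is exactly one crossing $\alpha_c$. The asymptotics in case (iii) are obtained in
the Appendix, which completes Theorem 1.

For Theorem 2, insert $\delta_i=X_i+y_iv$ in (\ref{up}). As $\eta\to0$ the bound
becomes at most
\[
\alpha\ln T+S_1(v)-\alpha h\big(w_0+1,\,w_0-\E k(v)\big).
\]
For $v=0$ this is $\Phi_0$, which matches (\ref{low0}). Now let $v=0.7$ with a
small probability $m$, and $v=0$ otherwise. The bound is then
\[
\Phi_0+m\big[-\ln0.3-0.7-\alpha k(0.7)/w_0^2\big]+O(m^2).
\]
Since $-\ln0.3-0.7<0.504$ and $k(0.7)>0.3208$, the bracket is negative for
$\alpha>1.58\,w_0^2$. This proves Theorem 2.

In \cite{abu} the unspecialized solution with $\delta=0$ is followed up to
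$\alpha\approx6.18$, $139$ and $489$ for $\beta=100$, $10$ and $5$. By Theorem 2
it gives a wrong free energy already beyond $\alpha=4.39$, $92.7$ and $324$. The
trial path which improves on it has one step of replica symmetry breaking, as
that paper suspected might be needed. The equilibrium state is not affected in
the range of Theorem 1, which includes all temperatures at the value $\alpha=5$
simulated there.

Two limitations should be stated. First, the region $1+T<\alpha<4$ is covered
only for $T\le T_0(\alpha)$. The position of the transition is therefore
established for $T\ge3$, i.e.\ $\beta\le22.1$, and in the limit $\beta\to\infty$,
but not in between.

Second, we have not excluded students with strongly correlated hidden units.
Suppose that the units form pairs with mutual overlap $-q$ and remain
unspecialized. This lowers $\epsilon_g$ by $\epsilon_0k(q)/2$ and adds an entropy
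term $\frac12\ln(1-q^2)$ to $\varphi$. Both amounts are exactly half of those for
specialization with $\Delta=q$. At high temperature, such pairs therefore become
favourable at the same $\alpha\beta$ as specialization itself. Removing the
orthonormality constraint would require a sharp additional estimate.

In summary, we have derived the equilibrium of large orthonormal soft--committee
machines from upper and lower bounds, with no ansatz for the overlaps between
networks. The generalization error equals $1/3-1/\pi$ for $\alpha\le1+T$, jumps
at a single $\alpha_c$ when $T\ge3$, and decays as $1/[2\beta(\alpha-1)]$ at low
temperature for every $\alpha>1$. The remaining region of the phase diagram, the
exact glass transition of the unspecialized sector, and the relation to the
plateaus of gradient descent are left open.

\clearpage
\noindent{\large\bf Appendix}\\

\noindent
We use $0.8828<k_3<0.883$, $5k_5>0.496$, $k'(1)=3.2777\ldots$ and
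$k''(1)=8.1550\ldots$. The ratio $qk''(q)/k'(q)$ increases from $2$ to a value
below $2.5$, and $k'(q)/q^2$ is increasing.

To prove (\ref{Gam}), put $u=q^2$. We have $k(q)\le q^3(0.883+0.117u)$ and
$2q\le3/4+4u/3$. Hence $[-\ln(1-u)-2k(q)]/u$ is at least
\[
0.3377-0.7651u+0.1773u^2+u^3/4+u^4/5+u^5/6 .
\]
This polynomial is convex on $[0,1]$. At $u=0.6$ its value exceeds $0.035$ and
its slope has modulus below $0.002$, so it is positive. This settles
$k(q)\le1/2$. Beyond that point, (\ref{Gam}) says
$\ln[(1-k(q))/(1-q^2)]>1-\ln2$. The left side is increasing, so the inequality
persists from $k(q)=1/2$.

For Lemma 3, put $a=k'(\Delta)/\Delta$, and let $U_0,V_0$ be the values of $U,V$
at $\delta=X$. Then
\begin{gather}
a\ge\Delta(2.648+0.496X),\qquad
V_0/y^2\le1+1.278\Delta+0.581X\le2.86-1.22y,\label{A1}\\
1+V_0/U_0\le2/(1+X^2).\label{A2}
\end{gather}
The bound on $V_0=\sum_lk_l(1-\Delta^l)^2$ follows from
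$(1-\Delta^l)/y\le1+(l/2-1)\Delta$. Inequality (\ref{A2}) is equivalent to
$\sum_lk_l(1-\Delta^l)(\Delta^l-\Delta^4)\ge0$. Each summand is at least
$-k_l\,l(l-4)\Delta^3(1-\Delta)(1-\Delta^3)/3$, and
$\sum_lk_l\,l(l-4)=k''(1)-3k'(1)<0$.

Let $\alpha\ge4$. Put $\delta(0)=0$. For $\Delta>0$ write $\delta=X(1+b)$, so
that $D=Xb$, and define the curve by
\begin{equation}\label{curve}
\alpha Da^2=Vk'(\delta).
\end{equation}
It does not depend on $T$. Set $\rho=k'(\delta)/a$ and
$\nu=Dk''(\delta)/k'(\delta)$. For $\delta\le\Delta$,
\[
\rho\le\min\{\Delta,\Delta^3(1+b)^2\},\quad\nu\le\frac{2.5\,b}{1+b},\quad
V\le\min\{U,1\},\quad V\le V_0+\rho aD .
\]
Equation (\ref{curve}) reads $\alpha b=V\rho/(aX)$. Its right side is positive at
$b=0$. It is bounded both by $(1+b)^2/2.648$ and by $V_0(1+b)^2\Delta/a+b$.

For $X\le1/2$ the first bound is below $4b$ at $b=1/8$. For $X\ge1/2$ the second
is below $4b$ at $b=y^2/3$, because then $(1+b)^2\le1+0.35y$ and
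$(2.86-1.22y)(1+0.35y)<3.144-0.496y$. So there is a solution with
\begin{equation}\label{cap}
b<1/8\quad(X\le1/2),\qquad b<y^2/3\quad(X\ge1/2).
\end{equation}
It obeys $\delta<\Delta$, $D\le y/8$, $z\ge7y/8$ and $D/z\le1/7$. In particular
$\Psi\to-\infty$ as $\Delta\to1$.

At any solution with $b\le1/8$ and $\delta\le\Delta$, put
$\omega=aD/V=\rho/\alpha$. The $\delta$--derivative of
$\ln[Da^2/(Vk'(\delta))]$ is $(1-\rho\omega-\nu)/D>0$. The solution is therefore
unique in this range, and smooth in $X$ and $\alpha$. Its slope is
\[
\dot\delta=\frac{d\delta}{dX}=\frac{1-\omega-2\mu D}{1-\rho\omega-\nu}\in(0,2.2),\qquad
\mu=\frac{d\ln a}{dX}\in\Big[\frac1{2X},\frac3{4X}\Big].
\]
So $U$ decreases strictly.

The ratio $V/U$ is nonincreasing if $\rho\dot\delta\,(1+V/U)\le1$. By the formula
for $\dot\delta$ it suffices that $\rho+\rho(V-aD)/U+\nu\le1$. This follows from
\begin{equation}\label{A3}
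\rho\,(1+V_0/U_0)+\nu\le1 ,
\end{equation}
since (\ref{A3}) implies $V-aD\le V_0-(1/\rho-1)(U_0-U)\le UV_0/U_0$. By
(\ref{A2}), the left side of (\ref{A3}) is at most
\[
\frac{2\Delta^3}{1+\Delta^4}(1+b)^2+\frac{2.5\,b}{1+b}.
\]
For $X\le1/2$ this is below $0.566\cdot81/64+5/18<1$. For $X\ge1/2$ use
$2X/(1+X^2)\le1-y^2/2$, $\Delta\le1-y/2-y^2/8$ and $(1+b)^2\le1+0.7y^2$. They
give the bound $1-y/2+0.91y^2\le1$.

With $\lambda=\alpha/w$ and $\lambda_0=1/(az)$, differentiation along the curve
gives
\[
\frac{d\Psi}{dX}=a(\lambda-\lambda_0)\Big[1-\rho\dot\delta\,\frac Vw-\dot\delta\,\frac Dz\Big].
\]
The bracket is positive, because $\rho\dot\delta V/w\le V/(U+V)\le1/2$ and
$\dot\delta D/z<1/2$. At a maximizer $\Delta>0$ we therefore have $w=\alpha az$,
and (\ref{curve}) becomes $\partial_\delta\Phi=0$.

At such a point $d\ln(\lambda/\lambda_0)/dX\le0$ as well. This derivative is at
least $\mu-\dot\delta/z$, so $z\le2X\dot\delta$. If $X\le1/4$, then $\rho<0.16$
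and $\dot\delta<1.4$, whereas $z\ge23/32>0.7$. Hence $X>1/4$.

We can now check (\ref{stab}). We have
$U/z\le1+\delta+1.28\delta^2\le1+1.125X+1.62X^2$. For $1/2\le\Delta\le1$ this is
at most $1.2\,\Delta(2.648+0.496X)$, since the difference is concave in $\Delta$
and positive at both ends. Thus $\theta=U/(\alpha az)\le1.2/\alpha$, and
$\alpha\theta^2(1+2V/w)\le0.36\cdot1.6=0.576$.

Next, $V\le V_0+V/\alpha$. By (\ref{A1}), with the worst case at $\Delta=1/2$,
\[
s=\frac V{\alpha a^2z^2}\le\frac13\Big(\frac87\Big)^2\frac{V_0}{y^2a^2}\le\frac{64}{147}\cdot1.02<0.45 .
\]
Also $k''(q)<5.3\,q(1-q^2/4)^{-3/2}$. For $q\le1/2$ this gives
$(1-q)^2k''(q)<5.3\cdot\frac4{27}\cdot1.102<0.87$, and $(1-q)^2k''(q)$ decreases
for $q\ge1/2$. So $\kappa<0.87$, and the first condition holds because
$0.576+0.45\cdot0.87<1$. For the second, $T=(1-\theta)w\ge0.7\,\alpha az$, so
$2\alpha y^3/T^2\le2y(8/7)^2/(1.96\,a^2)<0.6$.

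It remains to examine $\Delta=0$. At $\Delta=0.8$ one has $t>0.488$. By
(\ref{cap}), $\delta<0.6677$, so $k(\delta)\le\delta^3<0.298$ and $V<0.322$.
Therefore
\[
w_0\big[h(w_0+1,w_0)-h(e,w)\big]\ge2t-\frac{Vk(\delta)}{1-k(\delta)}>0.839,
\qquad h(y,z)\ge\ln y>-1.022 .
\]
Hence $\Psi(0.8)>\Phi_0$ whenever $\alpha\ge1.22\,w_0$. This condition holds if
$\alpha\ge4$ and $\alpha>w_0(w_0+1)/2$. Case (ii) is complete.

In case (iii), fix $\alpha>1$. For small $y$, the same argument gives a unique
smooth solution of (\ref{curve}) with $b\le2y^2/(\alpha-1)$. As $y\to0$ we have
$\rho\to1$, $\omega\to1/\alpha$ and $\dot\delta\to1$. The left side of (\ref{A3})
is at most $1-y/2+O(y^2)$, and the bracket in $d\Psi/dX$ is $1-O(y)$ uniformly in
$T$. So the monotonicity and stationarity statements hold on an interval
$[\Delta_1,1)$ which depends only on $\alpha$.

For $\Delta\le\Delta_1$ define $\delta$ by $U=\min\{U_0,\,2(1-t)/r_1\}$, where
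$r_1$ is the value of $1+V/U$ at $\Delta_1$. Then $U$ is strictly decreasing, and
$1+V/U=\max\{1+V_0/U_0,\,r_1\}$. This is nonincreasing, by the criterion above
applied to the curve $\delta=X$.

Since $h(e,w)\ge\ln(2-2t)$, the function $\Psi-\alpha\ln T$ is bounded above on
compact subsets of $[0,1)$, uniformly in $T$. At $y=T$ it equals
$(\alpha-1)\ln(1/T)+O(1)$. All maximizers therefore tend to one as $T\to0$, and
they satisfy $w=\alpha az$. It follows that $\theta\to1/\alpha$, $V/w\to0$,
$s=O(1)$, $\kappa\to0$ and $T\asymp y$. So (\ref{stab}) holds for small $T$.
Finally, $2(1-t)=U+V\sim U\sim T/(\alpha-1)$, which gives
$\epsilon_0(1-t)\sim1/[2\beta(\alpha-1)]$.

\end{document}
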